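\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}{Definition}[section]
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}

\title{Cosmological singularities from high matter density under a spatially averaged energy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lesourd proved that a chronological, past null complete spacetime with past null focusing is spatially closed. Under the timelike convergence condition he showed that it also has a CMC foliation towards the past and is either static or timelike incomplete, and he suggested that an averaged condition should suffice. We prove such a theorem in every dimension $n+1\ge3$, assuming only that $\int(\gamma|\nabla f|^2+\Ric(\nu,\nu)f^2)\ge0$ on spacelike hypersurfaces. The pointwise condition is the case $\gamma=0$. For $\gamma\le1$ the foliation exists, and the spacetime is static, or incomplete, or of finite volume on one side of a Cauchy surface. This fails for every $\gamma>1$. For $\gamma\le4(n-1)/n^2$, which is $8/9$ in four dimensions, the spacetime is null incomplete unless it is static. The main step is a version of Hawking's theorem under the averaged condition, with a sharp volume bound and with almost every timelike and null geodesic incomplete.
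\end{abstract}

\section{Introduction}

The singularity theorem of Lesourd \cite{L} makes no assumption on the topology of spacetime. It assumes instead that matter is dense enough to refocus every past complete null geodesic. Its strongest conclusions also require the timelike convergence condition (TCC), namely $\Ric(u,u)\ge0$ for timelike $u$. This condition is doubtful in the early universe, and \cite{L} leaves open whether an averaged form would be enough.

The purpose of this paper is to prove the theorem under a condition that averages the Ricci curvature over space. The condition contains one dimensionless constant, and we determine the exact range of this constant for which the theorem holds. The Ricci curvature may have a negative integral along complete timelike rays, so the usual focusing arguments are unavailable. We replace them by integral estimates for the lapse of a foliation of prescribed mean curvature.

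\subsection{Context and Theorem}

Spacetimes have dimension $n+1\ge3$. A spacetime is \emph{past null focusing} if every past complete null geodesic with a future endpoint contains a pair of conjugate points. A \emph{slice} is a smooth compact spacelike Cauchy surface, and a CMC slice is one of constant mean curvature.

\begin{thm}[Lesourd \cite{L}]\label{Les}
Let $(M,g)$ be chronological, past null focusing and past null complete.
\begin{enumerate}
\item[(a)] $M$ is globally hyperbolic with a single TIF. Its Cauchy surfaces are compact and have finite fundamental group.
\item[(b)] If the TCC holds, the past of some CMC slice is foliated by CMC slices, and $M$ is a product $(\R\times\Sigma,-dt^2+h)$ or contains an incomplete timelike line. If that line is past incomplete, so is every timelike geodesic.
\end{enumerate}
\end{thm}

Part (b) has been overtaken in two directions. Under the pointwise TCC, Minguzzi, Ohanyan and Takahashi \cite{MOT} have proved Bartnik's conjecture \cite{B88}: a timelike complete spacetime with a slice is a product. See also the earlier preprint \cite{MO}, and \cite{GL} for CMC slices under the TCC. In the other direction, Galloway \cite{G25}, improving on work of Yun, proved the Lorentzian splitting theorem for globally hyperbolic, timelike complete spacetimes in which
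\begin{equation}\label{ray}
\liminf_{r\to\infty}\int_0^r\Ric(\sigma',\sigma')\,d\lambda\ge0
\end{equation}
along all past and future timelike rays $\sigma$. Hawking-type theorems are also known under inequalities smeared along geodesics \cite{FG,FK} or over spacetime regions \cite{GKOS}. All of these results rest on the focusing of geodesics. We consider the following condition.

\begin{Def}
Let $\gamma\ge0$. A spacetime satisfies $(A_\gamma)$ if
\[
\int_S\Ric(\nu,\nu)f^2\,dA\ \ge\ -\gamma\int_S|\nabla f|^2\,dA
\]
for every smooth spacelike hypersurface $S$, with future unit normal $\nu$, and every $f\in C_c^\infty(S)$.
\end{Def}

This condition is scale invariant and presupposes nothing about the topology. It becomes weaker as $\gamma$ increases, and $(A_0)$ is the TCC. Every $(A_\gamma)$ implies the null convergence condition (Proposition \ref{nec}). In four dimensions the Einstein equations give $\Ric(\nu,\nu)=4\pi(\rho+3p)$, with $p$ the mean pressure. So $(A_\gamma)$ permits $\rho+3p<0$ in a region, provided that the surrounding matter compensates for it. Put
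\[
\gamma_n=\frac{4(n-1)}{n^2}\le1,\qquad\text{so that}\quad\gamma_2=1,\quad\gamma_3=\tfrac89 .
\]
We write $|S|$ for the area of $S$ and $H=\dv_S\nu$ for its mean curvature. The phrase `almost every geodesic' refers to the Liouville measure $\mu$, recalled in Section 2.

\begin{thm}\label{main}
Let $(M,g)$ be a chronological, past null focusing spacetime satisfying $(A_\gamma)$ with $\gamma\le1$. Then either $M$ is past null incomplete, or Theorem \ref{Les}(a) applies and the following hold.
\begin{enumerate}
\item[(a)] There is a CMC slice $S$ such that $J^-(S)$ is foliated by CMC slices, with mean curvature non-increasing towards the future.
\item[(b)] One of the following occurs.
\begin{enumerate}
\item[(i)] $(M,g)=(\R\times\Sigma,-N^2dt^2+h)$, with $N$ and $h$ independent of $t$. If $\gamma<1$, then $N$ is constant.
\item[(ii)] $S$ can be chosen with $H\ne0$. Then $J^+(S)$ if $H<0$, or $J^-(S)$ if $H>0$, has volume at most $n|S|/((n+1)|H|)$.
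\item[(iii)] The CMC foliation is static and leaves every compact set at a finite future static time. In this case $M$ is future timelike incomplete and future null incomplete.
\end{enumerate}
\item[(c)] If $\gamma\le\gamma_n$, then in case (ii) we have $H<0$, and almost every timelike geodesic and almost every null geodesic is future incomplete.
\end{enumerate}
In particular, for $\gamma\le\gamma_n$ the spacetime is null incomplete unless it is static as in (i).
\end{thm}

Cases (b)(ii) and (c) come from a theorem that needs no focusing hypothesis. Let $\omega_n$ be the volume of the unit ball in $\R^n$.

\begin{thm}\label{hawk}
Let $(M,g)$ satisfy $(A_\gamma)$ with $\gamma\le1$, and let $S$ be a slice with $H\le-H_0<0$.
\begin{enumerate}
\item[(a)] $\displaystyle\Vol J^+(S)\le\frac{n|S|}{(n+1)H_0}$.
\item[(b)] Suppose $\gamma\le\gamma_n$, and let $\ell$ be the affine length of a geodesic to the future of $S$. For unit timelike geodesics, and also for null geodesics,
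\[
\mu\{\ell>r\}\le\omega_n|S|\Big(\frac{n^2}{(n-1)H_0\,r}\Big)^n\qquad(r>0).
\]
Hence almost all of them are future incomplete.
\end{enumerate}
\end{thm}

Equality holds in (a) for $-dt^2+(1-H_0t/n)^2h$ over a flat torus. Under the TCC, (a) is due to Treude and Grant \cite{TG}; see \cite{GH} for finite volume as a notion of singularity. We also obtain a splitting theorem for closed universes.

\begin{cor}\label{split}
Let $(M,g)$ have a slice and satisfy $(A_\gamma)$ with $\gamma\le\gamma_n$. Suppose that $M$ has no null line and is either timelike complete or null complete. Then $M$ is static as in Theorem \ref{main}(b)(i). In the null complete case, the null generic condition may replace the absence of null lines.
\end{cor}

The examples at the end of Section 3 show three things.
\begin{itemize}
\item For every $\gamma>0$, Theorem \ref{main} applies to past null complete spacetimes that violate both the TCC and \eqref{ray}. These lie outside the splitting theorems of \cite{MOT,G25} and outside Theorem \ref{Les}(b).
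\item For $\gamma=1$, the lapse in (b)(i) need not be constant.
\item For every $\gamma>1$, conclusion (b) is false.
\end{itemize}

The new content of these results is the range $\gamma>0$. We do not know whether (c) holds for $\gamma_n<\gamma\le1$, or whether null lines can be allowed in Corollary \ref{split}. For $\gamma>0$ we also do not assert that the incomplete geodesics include a line.

Condition $(A_\gamma)$ is modelled on the spectral Ricci bounds of Riemannian geometry. Volume comparison and splitting under those bounds are due to Antonelli and Xu \cite{AX}, Antonelli, Pozzetta and Xu \cite{APX}, and Catino, Mari, Mastrolia and Roncoroni \cite{CMMR}. Our barrier term is a Lorentzian counterpart of Gromov's $\mu$-bubbles \cite{Gr}, and the area inequality resembles Bray's proof of Bishop's theorem \cite{Br}. The construction of foliations through a possibly degenerate leaf is a known device; compare \cite{B88,ACG}.

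\section{Preliminaries}

For causal theory we follow \cite{BEE}. Spacetimes are smooth, connected and time oriented, with signature $(-,+,\dots,+)$.

Suppose that $M$ has a slice. By Bernal and S\'anchez \cite{BS}, any given slice is the zero set of a smooth function $t:M\to\R$, onto and with past directed timelike gradient, whose levels $\Sigma_a=\{t=a\}$ are slices. The gradient lines identify $M$ with $\R\times\Sigma$. The slices are then exactly the spacelike graphs $t=u(x)$ over $\Sigma$. Comparing second derivatives gives, for any slice $S$,
\begin{equation}\label{touch}
H_S\le H_{\Sigma_t}\ \text{at a maximum of }t|_S,\qquad H_S\ge H_{\Sigma_t}\ \text{at a minimum of }t|_S.
\end{equation}
If a family of slices moves with velocity $N\nu$, we call $N$ its lapse. With $K$ the second fundamental form,
\begin{equation}\label{var}
(dA)'=HN\,dA,\qquad H'=\Delta N-\big(|K|^2+\Ric(\nu,\nu)\big)N.
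\end{equation}

The next statement is the gradient estimate of Bartnik \cite[Theorem 3.1]{B84} and Gerhardt \cite{Ge}, followed by standard elliptic regularity. It requires no energy condition.

\begin{lem}[Bartnik, Gerhardt]\label{cpt}
Let $\psi$ be smooth near a compact set $C\subset M$. Let $S_j\subset C$ be slices with $H_{S_j}=\psi|_{S_j}-\tau_j$, where the constants $\tau_j$ are bounded. Then a subsequence converges smoothly to a slice.
\end{lem}

Fix $m\in\{0,1\}$, and consider the inextendible future directed geodesics with $g(\sigma',\sigma')=-m^2$, up to translation of the affine parameter. Each meets a slice $S$ once, at a point $x$, with velocity
\[
E\nu+p,\qquad p\in T_xS,\qquad E=\sqrt{m^2+|p|^2}.
\]
The Liouville measure is $d\mu=dA\,d^np$. It does not depend on $S$. Indeed, the geodesics are the characteristics of the canonical symplectic form on the mass shell in $T^*M$, and over $S$ this form restricts to the canonical form of $T^*S$.

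\begin{lem}\label{causal}
Let $M$ have a slice.
\begin{enumerate}
\item[(a)] If $M$ has no null line, there are $a<b$ such that no achronal set meets both $\{t\le a\}$ and $\{t\ge b\}$.
\item[(b)] If $M$ has no past null ray, then for every $b$ there is such an $a$.
\end{enumerate}
\end{lem}

\begin{proof}
Otherwise there are points $x_j$ and $y_j\notin I^+(x_j)$ with $t(x_j)\to-\infty$ and $t(y_j)\ge b_j$. Here $b_j\to\infty$ in case (a), and $b_j=b$ in case (b). The connected set $\Sigma_{b_j}$ meets $I^+(x_j)$ without being contained in it. It therefore contains a point of $\partial I^+(x_j)$, which is joined to $x_j$ by an achronal null geodesic. Take a limit of the directions of these geodesics at $\Sigma_0$ in case (a), or at $\Sigma_b$ in case (b). Since the chronological relation is open, this gives a null line or a past null ray, respectively.
\end{proof}

\begin{prop}\label{nec}
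For every $\gamma$, condition $(A_\gamma)$ implies $\Ric(k,k)\ge0$ for all null $k$.
\end{prop}

\begin{proof}
Suppose that $\Ric(k,k)<0$ at some point. Extend $k$ locally as $-\nabla u$, where $u$ has null gradient. Choose coordinates $(u,\lambda,y)$ centred at the point, with $k=\partial_\lambda$. For small $\delta>0$ let
\[
S_\delta=\{u+\lambda^3+\delta\lambda=0\},\qquad q=3\lambda^2+\delta,\qquad\beta^2=2q-q^2g(\nabla\lambda,\nabla\lambda).
\]
In a small fixed neighbourhood we have $q\le\beta^2\le3q$. So $S_\delta$ is spacelike there, with $\nu=(k-q\nabla\lambda)/\beta$ and $dA=\beta\,|\det g|^{1/2}d\lambda\,dy$.

Take $f=f_1(\lambda)f_2(y)$ of small support, with both factors equal to $1$ near $0$. Then
\[
\int_{S_\delta}\Ric(\nu,\nu)f^2\,dA\le-c\int f^2q^{-1/2}\,d\lambda\,dy\longrightarrow-\infty\quad\text{as }\delta\to0 .
\]
The squared tangential gradient of $f$ is $g(\nabla f,\nabla f)+\nu(f)^2$. It stays bounded, because $k(f)=0$ near $\lambda=0$ and $q/\beta$ is bounded. This contradicts $(A_\gamma)$.
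\end{proof}

\section{Proof}

Until the proof of Theorem \ref{main}, we assume that $M$ has a slice and satisfies $(A_\gamma)$ with $\gamma\le1$. In particular $(A_1)$ holds.

\paragraph{Foliations.}
Call a smooth function $\psi$ on an open set $U\subset M$ \emph{monotone} if $v(\psi)\ge0$ for all future timelike $v$. A \emph{$\psi$-slice of level $\tau\in\R$} is a slice in $U$ on which $H=\psi-\tau$. On such a slice put
\[
P=|K|^2+\nu(\psi)\ge0,\qquad L=-\Delta+\Ric(\nu,\nu)+P.
\]
Condition $(A_1)$ gives
\begin{equation}\label{coer}
\int fLf\,dA\ge\int Pf^2\,dA\ge0 .
\end{equation}

\begin{lem}\label{fol}
Let $\psi$ be monotone on $U$. Every $\psi$-slice $S_{s_0}$ belongs to a smooth family of $\psi$-slices $S_s$, $s_-<s<s_+$, whose lapse $N$ and level $\tau(s)$ satisfy
\[
N>0,\qquad LN=\tau'(s)\ge0 .
\]
Neither $\bigcup_{s\ge s_0}S_s$ nor $\bigcup_{s\le s_0}S_s$ is contained in a compact subset of $U$.
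\end{lem}

\begin{proof}
We first note a fact about solutions of $LN=c$, with $c$ constant and $N\not\equiv0$: the function $N$ has a strict sign, and $cN\ge0$. By \eqref{coer}, the first eigenvalue of $L$ is non-negative. If it is positive, then $N=cL^{-1}1$, and $L^{-1}1>0$ by the maximum principle. If it is zero, pairing with the positive first eigenfunction gives $c=0$, so $N$ is a multiple of that eigenfunction.

Fix a smooth measure $dx$ on $\Sigma$. On spacelike graphs in $U$ consider the map
\[
(u,\tau)\longmapsto\Big(H[u]-\psi[u]+\tau,\ \int_\Sigma u\,dx\Big)
\]
from $C^{2,\alpha}\times\R$ to $C^\alpha\times\R$. At a $\psi$-slice the function $H-\psi$ is constant, so tangential motion does not affect it. By \eqref{var} the derivative of the map is
\[
(\dot u,c)\longmapsto\Big(-LN+c,\ \int_\Sigma\dot u\,dx\Big),\qquad N=|g(\partial_t,\nu)|\,\dot u .
\]
This operator has index zero, and it is injective by the fact just noted. By the inverse function theorem, the nearby $\psi$-slices form a smooth curve parametrized by $s=\int u\,dx$. Along it $LN=\tau'$ and $\int\dot u\,dx=1$. Hence $N>0$ and $\tau'\ge0$.

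Extend this curve maximally. Suppose that the slices with $s\ge s_0$ lie in a compact subset of $U$. Then $s_+<\infty$, and $\tau$ is bounded by \eqref{touch}. The graphs increase with $s$, so by Lemma \ref{cpt} they converge smoothly to a $\psi$-slice. The local result then extends the curve, a contradiction. The same argument applies to $s\le s_0$.
\end{proof}

To start such a family, we fit $\psi$ to a given slice.

\begin{lem}\label{start}
Let $\tau_0$ be a constant with $H+\tau_0<0$ on $\Sigma_0$. There is a monotone $\psi_0\le0$ on $\{t>-1\}$, vanishing for $t\ge1$, such that $\Sigma_0$ is a $\psi_0$-slice of level $\tau_0$.
\end{lem}

\begin{proof}
Let $F(x)=H_{\Sigma_0}(x)+\tau_0<0$, and let $\psi_0=\chi(t)F(x)$. Here $\chi(t)=\exp(\Lambda-\Lambda/(1-t))$ for $t<1$, and $\chi=0$ for $t\ge1$. By compactness, $|v(F)|\le Cv(t)$ for future timelike $v$ over $\{|t|\le1\}$. Since $\chi'\le-\Lambda\chi/4$ for $|t|<1$, we get
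\[
v(\psi_0)\ge\chi\,v(t)\big(\Lambda|F|/4-C\big),
\]
which is non-negative for large $\Lambda$.
\end{proof}

\begin{prop}\label{cmc}
If $M$ has no null line, then $M$ has a CMC slice.
\end{prop}

\begin{proof}
Add a constant to $t$ so that $a=1$ in Lemma \ref{causal}(a). Choose $\tau_0<-\max H_{\Sigma_0}$, and apply Lemma \ref{fol} to $\Sigma_0$ and the function $\psi_0$ of Lemma \ref{start}. The later leaves lie in $\{t\ge0\}$ but in no compact set, so one of them meets $\{t\ge b\}$. This leaf is achronal and therefore lies in $\{t>1\}$, where $\psi_0=0$.
\end{proof}

\paragraph{Proof of Theorem \ref{hawk}.}
Choose $t$ with $S=\Sigma_0$. Fix $0<\tau_0<H_0$, $0<\delta<1$ and $b\ge1$, and put $\kappa=(1-\delta)^2/n$. The estimates below will not depend on $b$.

\emph{Step 1: a foliation covering $\{0\le t\le b\}$.}
Let $c_0>0$ be a lower bound for $v(t)$ over all future unit timelike $v$ on $\{b\le t\le b+1\}$. Let $\theta(t)$ be smooth and non-decreasing, equal to $0$ for $t\le b$ and to $1$ for $t\ge b+\frac12$. On $U=\{-1<t<b+1\}$ define
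\[
\psi=\psi_0+\frac{\eta\,\theta(t)}{b+1-t},\qquad0<\eta<\min\{\delta\tau_0/2,\ c_0\kappa\delta^2\},
\]
with $\psi_0$ from Lemma \ref{start}. This function is monotone. Where $\psi>\delta\tau_0$ we have $t>b+\frac12$, and there
\begin{equation}\label{steep}
\nu(\psi)=\frac{\psi^2\,\nu(t)}{\eta}\ge\frac{\psi^2}{\kappa\delta^2}.
\end{equation}

Apply Lemma \ref{fol} to $S$, and consider a later leaf, of level $\tau\ge\tau_0$. Where $\psi\le\delta\tau$ we have $H\le-(1-\delta)\tau$, so $P\ge H^2/n\ge\kappa\tau^2$. Where $\psi>\delta\tau$, inequality \eqref{steep} gives $P\ge\tau^2/\kappa$. Thus
\begin{equation}\label{P}
P\ge\kappa\tau^2\quad\text{on the whole leaf}.
\end{equation}
By \eqref{coer} it follows that $\tau'>0$. We may therefore use $\tau$ as the parameter. Write $S_\tau$ for the leaves; their lapse satisfies
\begin{equation}\label{lapse}
LN=1 .
\end{equation}

Let $C$ bound $|H_{\Sigma_t}|$ for $0\le t\le b+1$. By \eqref{touch}, $\psi\le\tau+C$ at a highest point of $S_\tau$. If $\tau$ were bounded, the leaves would therefore stay in a compact subset of $U$. So $\tau$ ranges over $[\tau_0,\infty)$. At a lowest point of $S_\tau$ we have $\psi\ge\tau-C$, and hence $S_\tau\subset\{t>b\}$ for large $\tau$. The leaves therefore cover $\{0\le t\le b\}$.

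\emph{Step 2: area and volume.}
Put $A(\tau)=|S_\tau|$ and $W(\tau)=\int_{S_\tau}N\,dA$. Multiply \eqref{lapse} by $N$, and use \eqref{coer}, \eqref{P} and the Cauchy--Schwarz inequality:
\begin{equation}\label{W}
\frac{\kappa\tau^2W^2}{A}\le\int PN^2\,dA\le W,\qquad\text{so}\qquad W\le\frac{A}{\kappa\tau^2}.
\end{equation}
By \eqref{steep} and \eqref{W},
\[
\int_{\{\psi>\delta\tau\}}\psi N\,dA\le\Big(A\,\kappa\delta^2\int PN^2\,dA\Big)^{1/2}\le\delta(\kappa AW)^{1/2}\le\frac{\delta A}{\tau}.
\]
Since $A'=\int(\psi-\tau)N\,dA$, we obtain
\[
A'\le-(1-\delta)\tau W+\frac{\delta A}{\tau}.
\]
This has two consequences. The first is
\begin{equation}\label{A}
A(\tau)\le|S|\,(\tau/\tau_0)^\delta .
\end{equation}
The second, using \eqref{W} again, is
\[
\Big(\frac A\tau\Big)'\le-(1-\delta)\Big(W+\frac A{\tau^2}\Big)\le-(1-\delta)(1+\kappa)W.
\]
Integrating gives
\[
\Vol\{0\le t\le b\}\le\int_{\tau_0}^\infty W\,d\tau\le\frac{|S|}{(1-\delta)(1+\kappa)\tau_0}.
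\]
Letting $b\to\infty$, $\delta\to0$ and $\tau_0\to H_0$ proves (a).

\emph{Step 3: the $L^n$ norm of the lapse.}
Now let $\gamma\le\gamma_n$. Multiply \eqref{lapse} by $N^{n-1}$ and put $f=N^{n/2}$. Since $(n-1)N^{n-2}|\nabla N|^2=\gamma_n|\nabla f|^2$, we get
\[
\int\big(\gamma_n|\nabla f|^2+\Ric(\nu,\nu)f^2\big)\,dA+\int PN^n\,dA=\int N^{n-1}\,dA .
\]
The first integral is non-negative by $(A_\gamma)$. By \eqref{P} and H\"older's inequality,
\[
\|N\|_{L^n(S_\tau)}\le\frac{A^{1/n}}{\kappa\tau^2}.
\]
Together with \eqref{A}, this yields
\begin{equation}\label{Ln}
\int_{\tau_0}^\infty\|N\|_{L^n(S_\tau)}\,d\tau\le\frac{|S|^{1/n}}{\kappa\tau_0(1-\delta/n)}.
\end{equation}

\emph{Step 4: geodesics.}
Fix $m\in\{0,1\}$ and a measurable set $B$ of geodesics with $\mu(B)<\infty$. Along a geodesic with affine parameter $\lambda$ we have $d\tau/d\lambda=E/N$. So its affine length $\ell_b$ between $S$ and $\Sigma_b$ is at most $\int_{\tau_0}^\infty(N/E)\,d\tau$.

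For $x\in S_\tau$, let $B_x\subset T_xS_\tau$ be the set of momenta $p$ of those members of $B$ that pass through $x$. Let $\varrho(x)$ be its Euclidean measure. By invariance of $\mu$, we have $\int_{S_\tau}\varrho\,dA=\mu(B)$ for every $\tau$. Among sets of a given measure, the integral of $1/|p|$ is largest on a ball about the origin. Since $E\ge|p|$, this gives a moment bound of the kind used in kinetic theory:
\[
\int_{B_x}\frac{d^np}{E}\le c_n\,\varrho(x)^{1-1/n},\qquad c_n=\frac{n\,\omega_n^{1/n}}{n-1}.
\]
By the inequality of H\"older and the theorem of Tonelli,
\begin{align*}
\int_B\ell_b\,d\mu&\le c_n\int_{\tau_0}^\infty\!\int_{S_\tau}N\varrho^{1-1/n}\,dA\,d\tau\\
&\le c_n\,\mu(B)^{1-1/n}\int_{\tau_0}^\infty\|N\|_{L^n(S_\tau)}\,d\tau .
\end{align*}
Insert \eqref{Ln}. As $b\to\infty$, the lengths $\ell_b$ increase to $\ell$. Letting also $\delta\to0$ and $\tau_0\to H_0$, we find
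\[
\int_B\ell\,d\mu\le\frac{n\,c_n}{H_0}\,|S|^{1/n}\mu(B)^{1-1/n}.
\]
If $B\subset\{\ell>r\}$, this gives $\mu(B)\le|S|\,(nc_n/(H_0r))^n$. Since $\mu$ is $\sigma$-finite, (b) follows. \qed

\paragraph{The static case.}
It remains to treat foliations with no expanding or contracting leaf.

\begin{prop}\label{static}
Let $S_s$ be the family of Lemma \ref{fol} with $\psi=0$ and $U=M$, and suppose that $H=0$ on every leaf. Then the leaves sweep out a region
\[
\Omega=\big((T_-,T_+)\times\Sigma,\ -N(x)^2dT^2+h\big),
\]
with $h$ independent of $T$, and with $N$ constant if $\gamma<1$. If $T_+=\infty$, then $\Omega$ contains the future of every leaf. If $T_+<\infty$, then $M$ is future timelike incomplete and future null incomplete. The time dual statements hold for $T_-$.
\end{prop}

\begin{proof}
Here $LN=0$. Multiplying by $N$ and using $(A_\gamma)$ gives
\[
(1-\gamma)\int|\nabla N|^2\,dA+\int|K|^2N^2\,dA\le0 .
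\]
So $K=0$. In coordinates carried by the normal flow, $g=-N(s,x)^2ds^2+h$ with $h$ independent of $s$. If $\gamma<1$, then $N$ depends only on $s$, and a change of parameter makes it constant.

Let $\gamma=1$, and put $e_0=N^{-1}\partial_s$. By \eqref{var}, $V:=\Ric(e_0,e_0)=\Delta N/N$. By the Codazzi equation, $\Ric(e_0,X)=0$ for $X$ tangent to the leaves. Fix $s_1$ and $\phi\in C^\infty(\Sigma)$. On the graph $s=s_1+\epsilon\phi(x)$, the induced metric is $h+O(\epsilon^2)$, and
\[
\Ric(\nu,\nu)=V(s_1+\epsilon\phi(x),x)+O(\epsilon^2).
\]
Test $(A_1)$ on this graph with $f=N(s_1,\cdot)$. The quantity $\int(|\nabla f|^2+\Ric(\nu,\nu)f^2)\,dA$ is non-negative and vanishes at $\epsilon=0$. So its derivative $\int\phi f^2\,\partial_sV\,dA$ is zero. As $\phi$ and $s_1$ are arbitrary, $V$ is independent of $s$. The functions $N(s,\cdot)$ are then positive solutions of the single equation $\Delta N=VN$ on $\Sigma$, and so they are proportional. A change of parameter gives the stated metric.

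Along a causal geodesic in $\Omega$, the quantity $N^2\,dT/d\lambda$ is conserved. If $T_+=\infty$, compactness of $\Sigma$ shows that these geodesics are future complete within $\Omega$. Every point in the chronological future of a leaf lies on one of them, and hence in $\Omega$.

Let $T_+<\infty$. By Lemma \ref{fol} there are points $z_j=(T_j,x_j)$ with $T_j\to T_+$ that have no convergent subsequence in $M$. We may assume $x_j\to x_*$. Regard $\Omega$ also as a subset of the static spacetime $\hat M=\R\times\Sigma$ with the same metric, in which $z_j\to z_*=(T_+,x_*)$.

Take any future causal vector $v$ at $z_*$, and future causal vectors $v_j\to v$ at the points $z_j$. Let $\sigma$ and $\sigma_j$ be the geodesics of $\hat M$ with these velocities at $\lambda=0$. For a small $\epsilon>0$ and all large $j$, the segments $\sigma|_{[-\epsilon,0)}$ and $\sigma_j|_{[-\epsilon,0]}$ lie in $\Omega$. They are therefore geodesics of $M$, and $\sigma_j'(-\epsilon)\to\sigma'(-\epsilon)$. If $\sigma$ extended to $\lambda=0$ in $M$, continuous dependence on initial data would make $z_j=\sigma_j(0)$ converge in $M$. So $\sigma$ is future incomplete in $M$. This applies to both timelike and null $v$.
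\end{proof}

\paragraph{Proof of Theorem \ref{main}.}
Suppose that $M$ is past null complete. Then past null focusing excludes past null rays, and hence null lines. By Theorem \ref{Les}(a), $M$ has a slice, and by Proposition \ref{cmc} it has a CMC slice. Let $S_s$ be the family through it given by Lemma \ref{fol} with $\psi=0$. Along this family $H=-\tau(s)$ is non-increasing.

As $s\to s_-$ the leaves move to the past and leave every compact set, so $\min t|_{S_s}\to-\infty$. Lemma \ref{causal}(b) then gives $\max t|_{S_s}\to-\infty$. Thus the past of every leaf is foliated by the earlier leaves, which proves (a).

If some leaf has $H\ne0$, Theorem \ref{hawk}(a) or its time dual gives (b)(ii). Otherwise Proposition \ref{static} applies, and $T_-=-\infty$ by past null completeness. We obtain (b)(i) if $T_+=\infty$, and (b)(iii) if $T_+<\infty$.

Finally let $\gamma\le\gamma_n$. A leaf with $H>0$ would contradict past null completeness, by the time dual of Theorem \ref{hawk}(b). So $H<0$ in case (ii), and Theorem \ref{hawk}(b) gives (c). \qed

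\paragraph{Proof of Corollary \ref{split}.}
Proposition \ref{cmc} and Lemma \ref{fol} give a family of CMC slices. By Theorem \ref{hawk}(b) and its time dual, either kind of completeness forces $H=0$ on every leaf. Proposition \ref{static} then gives $T_\pm=\pm\infty$ and $\Omega=M$.

For the last assertion, the null convergence condition holds by Proposition \ref{nec}. With the null generic condition, it implies that every complete null geodesic has conjugate points \cite[Chapter 12]{BEE}. So a null complete $M$ has no null line. \qed

\paragraph{Examples.}
Let $h$ be the round metric on $S^n$, and consider
\[
g=-N(t,x)^2dt^2+a(t)^2h,\qquad e_0=N^{-1}\partial_t .
\]
We verify $(A_\gamma)$ by the vector field method for Hardy inequalities. Let $Z(t,\cdot)$ be a vector field on $S^n$. Norms of $Z$, $\partial_tZ$ and $df$, as well as $\dv$, $\nabla$, $\Delta$ and the measure $dx$, now refer to $h$. We claim that $(A_\gamma)$, with $\gamma>0$, holds if
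\begin{equation}\label{crit}
\begin{split}
\Theta:={}&a^n\Ric(e_0+v,e_0+v)-\frac{|Z|^2}{\gamma a^{n-2}}-\dv Z\\
&-|\dv Z|\,|v|^2-\frac aN|\partial_tZ|\,|v|\ \ge\ 0
\end{split}
\end{equation}
for all $v\perp e_0$ of $g$-norm $|v|<1$.

Indeed, a spacelike hypersurface is locally a graph $t=u(x)$. Its normal is $\nu=\Gamma(e_0+v)$, where $|v|=N|du|/a$ and $\Gamma=(1-|v|^2)^{-1/2}$. Its area element is $dA=a^n\Gamma^{-1}dx$, and the squared norm of $df$ in the induced metric is at least $a^{-2}|df|^2$. The divergence theorem gives
\[
\int\Big(f^2\big(\dv Z+du(\partial_tZ)\big)+2f\,df(Z)\Big)\,dx=0 .
\]
Subtract this identity from the integral in $(A_\gamma)$, and use
\[
\frac{\gamma a^{n-2}}{\Gamma}|df|^2-2f\,df(Z)\ge-\frac{\Gamma f^2|Z|^2}{\gamma a^{n-2}},\qquad0\le1-\Gamma^{-1}\le|v|^2 .
\]
The result is that the integral in $(A_\gamma)$, with both terms on the left, is at least $\int\Gamma f^2\Theta\,dx$. This proves the claim.

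When $a\equiv1$,
\[
\Ric(e_0+v,e_0+v)=\frac{\Delta N}{N}+(n-1)|v|^2-\frac{\nabla^2N(v,v)}{N},
\]
and the scalar curvature is $R=n(n-1)-2\Delta N/N$. Let $z$ be the height function on $S^n$, so that $\Delta z=-nz$ and $\max z=1$. Let $\chi\in C_c^\infty(-1,1)$ satisfy $0\le\chi\le1$ and $\chi(0)=1$. Take $\epsilon>0$ small, depending on $\gamma$.

All three examples below are globally hyperbolic and static in the far past. There $-g(k,e_0)$ is bounded above and away from zero along each null geodesic, and $\Ric(k,k)\ge c\,g(k,e_0)^2$ with $c>0$. So they are past null complete and past null focusing.

\medskip\noindent\emph{1. The hypothesis is weaker for every $\gamma>0$.}
Let $b(t)$ be smooth and concave, with $b=0$ for $t\le-2$ and $b''=-1$ on $[-1,1]$. On the interval where $a>0$, take
\[
a=1+\epsilon^{3/2}b,\qquad N=e^{\epsilon\chi z},\qquad Z=\epsilon\chi\nabla z .
\]
For $|t|\ge1$ we have $N=1$ and $Z=0$, and
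\[
\Ric(e_0+v,e_0+v)=-(n-|v|^2)\frac{a''}a+(n-1)\frac{1+a'^2}{a^2}|v|^2\ge0 .
\]
For $|t|\le1$,
\begin{gather*}
\Ric(e_0,e_0)=\epsilon\chi\Delta z+n\epsilon^{3/2}+O(\epsilon^2),\qquad\Ric(e_0,v)=O(\epsilon^{5/2})|v|,\\
\Ric(v,v)=(n-1+O(\epsilon))|v|^2 .
\end{gather*}
The term $\epsilon\chi\Delta z$ cancels against $\dv Z$, leaving
\[
\Theta\ge n\epsilon^{3/2}-C\epsilon^2-C\epsilon|v|+(n-1-C\epsilon)|v|^2>0 .
\]
So $(A_\gamma)$ holds. The curve $\{z=1,\ t\le0\}$ is a past complete timelike ray, because $N(t,\cdot)$ is largest at $z=1$. The integral of the Ricci curvature along it is
\[
-n\epsilon\int_{-1}^0\chi\,dt+O(\epsilon^{3/2})<0 .
\]
Both the TCC and \eqref{ray} therefore fail.

\medskip\noindent\emph{2. For $\gamma=1$ the static alternative need not be a product.}
Take $a=1$, $N=e^{\epsilon z}$ and $Z=\epsilon\nabla z$. Then $\Delta N/N=\dv Z+|Z|^2$, so $\Theta\ge(n-1-C\epsilon)|v|^2\ge0$. The TCC fails at $z=1$. A product satisfying the null convergence condition satisfies the TCC, so this spacetime is not a product.

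\medskip\noindent\emph{3. The theorem fails for $\gamma>1$.}
Let $c_1>0$ be the mean of $|\nabla z|^2$, and solve $\Delta y=(1-1/\gamma)(|\nabla z|^2-c_1)$ on $S^n$. Take
\[
a=1,\qquad N=\exp\big(\epsilon(1+\epsilon^2\chi(t))z\big),\qquad Z=\epsilon\nabla z+\epsilon^2\nabla y .
\]
Then
\[
\frac{\Delta N}N-\frac{|Z|^2}\gamma-\dv Z=\Big(1-\frac1\gamma\Big)c_1\epsilon^2+O(\epsilon^3)>0 .
\]
The remaining terms of $\Theta$ are at least $(n-1-C\epsilon)|v|^2$, so $(A_\gamma)$ holds.

The metric is static for $|t|\ge1$. It is therefore timelike and null complete, with infinite volume on both sides of every slice. This excludes (b)(ii) and (b)(iii). The maximum of $R$ on the level $t$ is $n(n-1)+2n\epsilon(1+\epsilon^2\chi(t))$, which is strictly larger at $t=0$ than for $t\ge1$. If there were a timelike Killing field, $R$ would be constant on its orbits, and every orbit would reach $\{t\ge1\}$. So no such field exists, and (b)(i) fails as well.

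\end{document}
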